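\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Locally Contractible Compacta]%
{Every Finitely Dominated Space Has the Homotopy Type of a Locally
Contractible Compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every finitely dominated space is homotopy equivalent to a
locally contractible compact metric space, and deduce that every FANR has
the shape of such a space. We also prove that every homotopy equivalence
between locally contractible compacta is realized by two cell-like maps
from a third. Thus West's finiteness theorem and Chapman's theorem on
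Whitehead torsion both fail when compact ANRs are replaced by locally
contractible compacta, even those having the homotopy type of a CW complex.
\end{abstract}

\maketitle

\section{Introduction}

A compactum, that is, a compact metrizable space, which is locally
contractible and finite-dimensional is an absolute neighborhood retract
(ANR) \cite[Ch.~V]{retracts}. The homotopy theory of compact ANRs is
governed by two theorems. West \cite{west} proved that every compact ANR
has the homotopy type of a finite complex, so that its finiteness
obstruction in the sense of Wall \cite{wall} is zero. Chapman
\cite{chapman} proved that a cell-like map between compact ANRs has zero
Whitehead torsion. The question we consider is whether local
contractibility alone forces these two obstructions to vanish.

Borsuk \cite{borsuk} found a locally contractible compactum which is not an
ANR. It has homology in every dimension, so it is not finitely dominated
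and does not decide the question. In the absence of local hypotheses,
neither obstruction has to vanish. Edwards and Geoghegan \cite{eg1} gave
compacta which are shape dominated by a finite complex but do not have the
shape of one. Ferry \cite{ferry1} then showed that every finitely
dominated space is homotopy equivalent to a compactum, and that homotopy
equivalent compacta are cell-like images of a single compactum.

Compacta which are shape dominated by a finite complex are called
\emph{fundamental absolute neighborhood retracts}, or FANRs. In the
language of shape theory, the question about Wall's obstruction asks
whether every FANR has the shape of a locally contractible compactum. It
is part of the old problem of finding representatives of a given shape with
good local properties; see \cite{ferry2} for that problem and \cite{ds} for
a survey of open questions in shape theory. The closest result of which we
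are aware is again due to Ferry \cite{ferry2}. He characterized, for each
finite $n$, the shapes of locally $n$-connected continua, and these include
the shapes of all connected FANRs. Here we obtain locally contractible
representatives, and we do so for homotopy types as well as for shapes.

It should be kept in mind that local contractibility is much more
restrictive than local $n$-connectedness for all $n$, even up to shape. A
locally contractible compactum is a union of finitely many closed sets, say
$m$ of them, each of which contracts in it. Hence any product of $m$
\v{C}ech cohomology classes of positive degree is zero. The product
$S^1\times S^2\times S^3\times\cdots$ is locally $n$-connected for every
$n$, but it therefore does not have the shape of a locally contractible
compactum.

The term ``locally contractible'' is used in two senses, and we treat both.
We call a space \emph{locally contractible} if each neighborhood $V$ of a
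point contains a neighborhood $U$ of that point such that the inclusion
$U\to V$ is null homotopic. We call it \emph{strongly locally
contractible} if it has a basis of contractible open sets. A space $D$ is
\emph{dominated} by a space $L$ if there are maps $u\colon D\to L$ and
$d\colon L\to D$ with $du\simeq 1_D$, and it is \emph{finitely dominated}
if $L$ can be taken to be a finite CW complex.

Our main result is the following.

\begin{theorem}\label{Main}
A topological space which is dominated by a locally contractible compactum
is homotopy equivalent to a locally contractible compactum. The same
statement holds for strongly locally contractible compacta. In particular,
every finitely dominated space is homotopy equivalent to a compactum which
has a basis of contractible open sets.
\end{theorem}

A CW complex which is homotopy equivalent to a compactum is finitely
dominated, so this theorem determines exactly which CW homotopy types
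contain a locally contractible compactum. Wall \cite{wall} showed that,
for a finitely presented group $\pi$, every element of
$\widetilde K_0(\mathbb Z\pi)$ is the finiteness obstruction of a finitely
dominated complex with fundamental group $\pi$. All of these elements are
therefore realized by locally contractible continua. Taking
$\pi=\mathbb Z/23$, for instance, we obtain a finitely dominated, locally
contractible continuum which is not homotopy equivalent to any compact ANR.

We also obtain a characterization of the shapes of locally contractible
compacta among the shapes of finite dimension.

\begin{theorem}\label{Shape}
Every FANR has the shape of a strongly locally contractible compactum.
Conversely, a compactum of finite shape dimension which has the shape of a
locally contractible compactum is an FANR.
\end{theorem}

The corresponding statement for Whitehead torsion is as follows.

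\begin{theorem}\label{Torsion}
Let $f\colon X\to Y$ be a homotopy equivalence between locally contractible
compacta. Then there are a locally contractible compactum $Z$ containing
$X$ and $Y$, and strong deformation retractions $p\colon Z\to X$ and
$q\colon Z\to Y$, such that $q|_X=f$ and all point inverses of $p$ and $q$
are contractible. The same statement holds for strongly locally
contractible compacta.
\end{theorem}

For example, the lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent
but not simple homotopy equivalent \cite{cohen}. They are thus cell-like
images of a common locally contractible continuum, although by Chapman's
theorem they are not cell-like images of a common compact ANR.

To explain the proofs, we fix some notation. We write $I=[0,1]$, and $\ast$
for a point. Given maps $f\colon C\to A$ and $g\colon C\to B$, we write
$M(f,g)$ or $M(A\leftarrow C\to B)$ for the double mapping cylinder, the
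quotient of $A\amalg(C\times I)\amalg B$ by the relations $(c,0)\sim f(c)$
and $(c,1)\sim g(c)$. The unreduced suspension of $Z$ is
$SZ=M(\ast\leftarrow Z\to\ast)$. We need only one infinite construction,
which is a self-similar version of Borsuk's example.

\begin{lemma}\label{W}
There is a strongly locally contractible compactum $W$ which is
homeomorphic to $\ast\amalg SSW$.
\end{lemma}

We will in fact prove Theorems \ref{Main} and \ref{Torsion} for any class
of compacta having the following properties.

\begin{definition}
A class $\mathcal C$ of compacta, closed under homeomorphism, is
\emph{admissible} if
\begin{itemize}
\item (A1) the empty space and the point belong to $\mathcal C$,
\item (A2) if $A$ and $B$ belong to $\mathcal C$, then so does $A\times B$,
\item (A3) if $A$, $B$, and $C$ belong to $\mathcal C$, then so does
$M(A\leftarrow C\to B)$, for any two continuous maps, and
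\item (A4) the space $W$ of Lemma \ref{W} belongs to $\mathcal C$.
\end{itemize}
\end{definition}

By A1 and A3, an admissible class is closed under finite disjoint unions
and contains every finite CW complex. The class of all compacta is
admissible, so our arguments also give new proofs of the two results of
\cite{ferry1} quoted above.

The reason for condition A4 is the following. Taking the product with a
finite complex multiplies a finiteness obstruction or a torsion by the
Euler characteristic of that complex. If $W$ had an Euler characteristic,
it would satisfy $\chi(W)=1+\chi(W)$. An invariant which is additive and
is defined on products with $W$ should therefore be zero. This is a form
of the Eilenberg swindle, in which the infinitely many summands lie in
increasing dimensions. Once $W$ is given, the swindle takes only finitely
many products and double mapping cylinders, and these operations preserve
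local contractibility.

Our examples with nonzero obstruction are necessarily of infinite
dimension. They cannot even be countable unions of finite-dimensional
compacta, since a locally contractible compactum of that kind is an ANR
\cite{haver}. We have no characterization of the shapes of locally
contractible compacta in infinite shape dimension.

Section 2 contains the proofs of Theorems \ref{Main} and \ref{Shape}, and
section 3 the proof of Theorem \ref{Torsion}. Both sections assume Lemma
\ref{W}, whose proof is postponed to section 4.

\section{The Finiteness Obstruction}

The goal of this section is to show that the homotopy types represented in
an admissible class are closed under domination. We first check that the
classes in which we are interested are admissible.

\begin{prop}\label{Adm}
The locally contractible compacta form an admissible class, and so do the
strongly locally contractible compacta.
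\end{prop}

\begin{proof}
Conditions A1 and A2 are immediate, and A4 is Lemma \ref{W}. For A3, let
$f\colon C\to A$ and $g\colon C\to B$ be maps between compacta in one of
the two classes. The space $M=M(f,g)$ is a Hausdorff quotient of a
compactum, and hence a compactum. Its open subset $C\times(0,1)$ has the
required local property. By symmetry, it remains to consider a point
$a\in A$.

For an open set $U\subseteq A$ containing $a$ and for $0<\eta<1$, the set
\[ N(U,\eta)=U\cup\bigl(f^{-1}(U)\times(0,\eta)\bigr) \]
is open in $M$. These sets form a neighborhood basis at $a$. Indeed, given
an open set $O\subseteq M$ containing $a$, choose $U$ with
$\overline U\subseteq O$. Since $f^{-1}(\overline U)$ is compact,
$f^{-1}(\overline U)\times(0,\eta)$ lies in $O$ for small $\eta$.

Sliding along the cylinder coordinate deforms $N(U,\eta)$ within itself
onto $U$. Hence $N(U,\eta)$ is contractible if $U$ is, and
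$N(U,\eta)\to N(V,\eta)$ is null homotopic if the inclusion $U\to V$ is.
\end{proof}

We will use three standard facts, which hold without any hypothesis of CW
type. For the first one, and for the properties of cofibrations and
well-pointed spaces used below, see \cite[Ch.~4--5]{tomdieck}.

\begin{itemize}
\item (H1) Suppose that two diagrams $A\leftarrow C\to B$ and
$A'\leftarrow C'\to B'$ are related by homotopy equivalences $A\to A'$,
$B\to B'$, and $C\to C'$ for which the two squares commute up to homotopy.
Then their double mapping cylinders are homotopy equivalent.

\item (H2) If $f\colon C\to A$ and $g\colon C\to B$ are maps of compacta
and $D$ is any space, then $D\times M(f,g)\cong M(1_D\times f,1_D\times g)$.
Indeed, the quotient map defining $M(f,g)$ is a proper surjection, so its
product with $1_D$ is a closed surjection.

\item (H3) For pointed maps of well-pointed compacta, collapsing the arc
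$\ast\times I$ is a homotopy equivalence from the double mapping cylinder
to the reduced double mapping cylinder.
\end{itemize}

The next lemma is Mather's trick \cite{mather}. We recall the proof, since
we need it for arbitrary spaces.

\begin{lemma}\label{Mather}
If a space $D$ is dominated by a member of an admissible class
$\mathcal C$, then $D\times S^1$ is homotopy equivalent to a member of
$\mathcal C$.
\end{lemma}

\begin{proof}
For a map $h\colon E\to E$, let $T(h)$ be the mapping torus
$E\times I/((x,1)\sim(h(x),0))$. It is homeomorphic to
$M(E\leftarrow E\amalg E\to E)$, where the two maps are $(1,1)$ and
$(1,h)$. Thus $T(h)$ belongs to $\mathcal C$ if $E$ does, and by H1 its
homotopy type depends only on the homotopy class of $h$.

Let $u\colon D\to L$ and $d\colon L\to D$ satisfy $du\simeq 1_D$, with $L$
in $\mathcal C$. The formulas $[x,t]\mapsto[u(x),t]$ and
$[y,t]\mapsto[d(y),t]$ define maps between $T(du)$ and $T(ud)$. Each of
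the two composites is homotopic to the identity, by flowing once around the
mapping torus. Therefore
\[ D\times S^1=T(1_D)\simeq T(du)\simeq T(ud), \]
and the last space belongs to $\mathcal C$.
\end{proof}

To remove the factor $S^1$, we will build a point out of $S^1$ and
$S^1\times W$. The Euler characteristic shows that this would be impossible
if $W$ were a finite complex.

\begin{lemma}\label{Point}
Let $\mathcal G$ be a class of compacta which is closed under homotopy
equivalence among compacta and under double mapping cylinders. If
$\mathcal G$ contains $S^1$ and $S^1\times W$, then it contains the point.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the class of well-pointed compacta $V$ such that
$S^1\vee V$ belongs to $\mathcal G$. It contains the point and is closed
under pointed homotopy equivalence among well-pointed compacta.

If $\varphi\colon V\to V'$ is a pointed map between members of
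$\mathcal H$, then its reduced mapping cone $C_\varphi$ belongs to
$\mathcal H$. To see this, consider
\[ M\bigl(S^1\longleftarrow S^1\vee V\longrightarrow S^1\vee V'\bigr), \]
where the left map collapses $V$ and the right map is $1\vee\varphi$. This
space belongs to $\mathcal G$. By H3 it is homotopy equivalent to
$(S^1\wedge I_+)\vee C_\varphi$, and hence to $S^1\vee C_\varphi$. Taking
$V'=\ast$, we see that $\mathcal H$ is closed under the reduced suspension
$\Sigma$.

Identify $W$ with $\ast\amalg SSW$, and take as its base point $w$ one of
the two suspension points of $S(SW)$. The inclusion of an end of a double
mapping cylinder is a cofibration, so $W$ is well-pointed. As a pointed
space, $W$ is $S^0\vee SSW$. Because $W$ is well-pointed, the quotient map
$SSW\to\Sigma^2W$ is a homotopy equivalence. It is a pointed map between
well-pointed spaces, so we have a pointed homotopy equivalence
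\begin{equation}\label{Self}
W\simeq S^0\vee\Sigma^2W.
\end{equation}

Next consider $M(S^1\leftarrow S^1\to S^1\times W)$, where the left map is
constant and the right map is the inclusion of $S^1\times\{w\}$. This
space belongs to $\mathcal G$, and it is the wedge of $S^1$ with the
mapping cone of that inclusion. Since the inclusion is a cofibration, the
quotient
\[ (S^1\times W)/(S^1\times\{w\})=S^1_+\wedge W \]
belongs to $\mathcal H$. We suspend and use the equivalence
$\Sigma(S^1_+)\simeq S^1\vee S^2$ to conclude that
\[ V=\Sigma W\vee\Sigma^2W \]
belongs to $\mathcal H$. Then $\Sigma V$ does also. By (\ref{Self}),
\[ V\simeq S^1\vee\Sigma^3W\vee\Sigma^2W\cong S^1\vee\Sigma V. \]
Thus the inclusion $\Sigma V\to S^1\vee\Sigma V$ is a map between members
of $\mathcal H$. Its mapping cone is homotopy equivalent to $S^1$. It
follows that $S^1$ belongs to $\mathcal H$, which means that $S^1\vee S^1$
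belongs to $\mathcal G$.

Finally, form $M(S^1\leftarrow S^1\vee S^1\to S^1)$ using the two
projections. This member of $\mathcal G$ is, by H3, homotopy equivalent to
a wedge of two cones, and so it is contractible.
\end{proof}

\begin{prop}\label{Dom}
Let $\mathcal C$ be an admissible class. A space $D$ which is dominated by
a member of $\mathcal C$ is homotopy equivalent to a member of
$\mathcal C$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the class of compacta $Z$ such that $D\times Z$ is
homotopy equivalent to a member of $\mathcal C$. It is closed under
homotopy equivalence among compacta. By Lemma \ref{Mather} it contains
$S^1$, and then by A2 and A4 it contains $S^1\times W$.

Let $f\colon C\to A$ and $g\colon C\to B$ be maps between members of
$\mathcal G$. Choose homotopy equivalences
\[ \alpha\colon D\times A\to A',\qquad \beta\colon D\times B\to B',\qquad
\gamma\colon C'\to D\times C \]
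with $A'$, $B'$, and $C'$ in $\mathcal C$. By H2 and H1,
\[ D\times M(f,g)\cong M(1\times f,1\times g)\simeq
M\bigl(\alpha(1\times f)\gamma,\ \beta(1\times g)\gamma\bigr), \]
and the last space belongs to $\mathcal C$ by A3. Hence $\mathcal G$ is
closed under double mapping cylinders. By Lemma \ref{Point} it contains the
point, which is the assertion.
\end{proof}

The first two theorems now follow.

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Proposition \ref{Dom} to the two classes of Proposition \ref{Adm}.
The last statement holds because every admissible class contains the finite
CW complexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Shape}]
We use the following results from shape theory.
\begin{enumerate}
\item Every connected FANR is a pointed FANR \cite{hh}, and hence has the
shape of a CW complex \cite{eg1}.
\item Shape morphisms between CW complexes are the same as homotopy classes
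of maps \cite[Ch.~I]{ms}.
\item If a continuum is locally $n$-connected, then its homotopy pro-groups
in degrees at most $n$ are stable, that is, isomorphic to groups
\cite{ferry2}.
\item A continuum of finite shape dimension whose homotopy pro-groups are
all stable is an FANR \cite{eg2}, \cite[Ch.~II]{ms}.
\end{enumerate}

Let $X$ be an FANR. Its \v{C}ech group $\check H^0(X;\mathbb Z)$ is
finitely generated, so $X$ has finitely many components. Each is a retract
of $X$ and hence an FANR, so we may assume that $X$ is connected. By (1),
it has the shape of a CW complex $K$. This complex is shape dominated by a
finite complex, so it is finitely dominated by (2). By Theorem \ref{Main},
$K$ has the homotopy type, and therefore the shape, of a strongly locally
contractible compactum.

For the converse, both shape dimension and the property of being an FANR
are shape invariants. It is therefore enough to consider a locally
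contractible compactum $L$ of finite shape dimension. It has finitely many
components, each of which has finite shape dimension and is locally
$n$-connected for every $n$. By (3) and (4) each component is an FANR, and
hence so is $L$.
\end{proof}

\section{The Whitehead Torsion}

Throughout this section we fix an admissible class $\mathcal C$. We imitate
in $\mathcal C$ the geometric definition of the Whitehead group given in
\cite{em}, \cite{sieb}, and \cite[Ch.~II]{cohen}, and then show that the
result is trivial. The attaching maps below are arbitrary continuous maps,
and so we include proofs of the formal properties which we need.

\begin{definition}
Let $X$ belong to $\mathcal C$. A pair $(Y,X)$ is a \emph{relative
complex} if there is a finite chain
$X=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_k=Y$ in which $Y_i$ is
obtained from $Y_{i-1}$ by attaching a \emph{cell} $C_i\times D^{n_i}$
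along a map $C_i\times S^{n_i-1}\to Y_{i-1}$. Here $C_i$ belongs to
$\mathcal C$, $n_i\geq0$, and $S^{-1}=\emptyset$. A relative complex is
\emph{acyclic} if the inclusion $X\to Y$ is a homotopy equivalence.
\end{definition}

\begin{definition}
Let $X$ belong to $\mathcal C$. A space $Y\supseteq X$ is an
\emph{expansion} of $X$ if there is a finite chain
$X=Y_0\subseteq Y_1\subseteq\cdots\subseteq Y_k=Y$ in which $Y_i$ is the
mapping cylinder of a map $C_i\to Y_{i-1}$ with $C_i$ in $\mathcal C$.
\end{definition}

Attaching a cell $C\times D^n$ to $X$ is the same as forming
$M(X\leftarrow C\times S^{n-1}\to C)$. Thus, in both definitions, $Y$
belongs to $\mathcal C$ and $X\to Y$ is a closed cofibration. In
particular, if $(Y,X)$ is acyclic, then $X$ is a strong deformation retract
of $Y$. For every $Z$ in $\mathcal C$, the pair $(Z,\emptyset)$ is a
relative complex with the single cell $Z\times D^0$.

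We record three further properties.

\begin{itemize}
\item (R1) For a map $g\colon X\to X'$ with $X'$ in $\mathcal C$, write
$g_*Y=X'\cup_gY$. If $(Y,X)$ is a relative complex, an acyclic relative
complex, or an expansion, then so is $(g_*Y,X')$. This follows by composing
the attaching maps with the maps $Y_i\to g_*Y_i$, and from the fact that
strong deformation retractions pass to pushouts.

\item (R2) If $(Y,X)$ and $(Z,Z')$ are relative complexes, then so is
\[ \bigl(Y\times Z,\ X\times Z\cup Y\times Z'\bigr). \]
The subspace belongs to $\mathcal C$, since it is obtained from
$X\times Z$ by attaching the cells $(C_i\times Z')\times D^{n_i}$. The
cells of the pair are the products of the cells of the two given pairs,
attached in lexicographic order. If $(Y,X)$ is acyclic, then so is this
pair, because both of its members deformation retract to $X\times Z$.

\item (R3) If $Y$ is an expansion of $X$, let $r\colon Y\to X$ be the
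composite of the mapping cylinder retractions. Sliding down the cylinders
one after another gives a strong deformation retraction $h_t$ of $Y$ onto
$X$ with $rh_t=r$ for all $t$. Hence each point inverse of $r$ is
contractible.
\end{itemize}

Two relative complexes $(Y,X)$ and $(Y',X)$ are \emph{equivalent} if some
expansion of $Y$ is homeomorphic to some expansion of $Y'$ by a
homeomorphism which is the identity on $X$. This relation is transitive:
if $E$ and $E'$ are two expansions of $Y'$, then by R1 the space
$E\cup_{Y'}E'$ is an expansion of both. Let $\Wh_{\mathcal C}(X)$ be the
set of equivalence classes $[Y]$ of acyclic relative complexes $(Y,X)$.
Again by R1, the operation
\[ [Y]+[Y']=[Y\cup_XY'] \]
is well defined. It makes $\Wh_{\mathcal C}(X)$ a commutative monoid with
zero element $[X]$.

\begin{prop}\label{Wh}
For every $X$ in $\mathcal C$, we have $\Wh_{\mathcal C}(X)=0$.
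\end{prop}

The proof rests on two lemmas, both of which are familiar for CW complexes.

\begin{lemma}\label{Cyl}
Let $(Y,X)$ be a relative complex.
\begin{enumerate}
\item The space $Y\times I$ is an expansion of
$Y\times\{0\}\cup X\times I$.
\item If $g_0,g_1\colon X\to X'$ are homotopic maps to a member of
$\mathcal C$, then $((g_0)_*Y,X')$ and $((g_1)_*Y,X')$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $Y\times\{0\}\cup X\times I$ is a mapping cylinder, so it belongs
to $\mathcal C$. For every $n\geq0$ there is a homeomorphism of pairs
\[ \bigl(D^n\times I,\ D^n\times\{0\}\cup S^{n-1}\times I\bigr)\cong
\bigl(D^n\times I,\ D^n\times\{0\}\bigr). \]
Consequently $Y\times\{0\}\cup Y_i\times I$ is the mapping cylinder of a
map from $C_i\times D^{n_i}$ to $Y\times\{0\}\cup Y_{i-1}\times I$. This
proves (1).

For (2), let $G\colon X\times I\to X'$ be a homotopy from $g_0$ to $g_1$,
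and let $E=X'\cup_G(Y\times I)$. For $j=0,1$, the inclusion
$(g_j)_*Y\to E$ is a pushout of the inclusion
$Y\times\{j\}\cup X\times I\to Y\times I$. By (1) and R1, the space $E$ is
an expansion of both $(g_0)_*Y$ and $(g_1)_*Y$.
\end{proof}

\begin{lemma}\label{Sum}
Let $(Y,X)$ and $(Z,Y)$ be acyclic relative complexes, and let
$s\colon Y\to X$ be a retraction. Then $[Z]=[Y]+[s_*Z]$ in
$\Wh_{\mathcal C}(X)$.
\end{lemma}

\begin{proof}
The inclusion $i\colon X\to Y$ is a homotopy equivalence and $si=1_X$, so
$is\simeq1_Y$. Apply Lemma \ref{Cyl}(2) to the relative complex $(Z,Y)$ and
these two maps $Y\to Y$. It shows that $Z$ is equivalent, relative to $Y$
and hence relative to $X$, to $(is)_*Z=Y\cup_Xs_*Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Wh}]
Fix an acyclic relative complex $(Y,X)$ and a retraction $r\colon Y\to X$.
For any relative complex $(Z,Z')$, define
\[ \rho\colon X\times Z\cup Y\times Z'\longrightarrow X,\qquad
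\rho(y,z)=r(y), \]
and let $P(Z,Z')=\rho_*(Y\times Z)$. By R2 and R1, the pair $(P(Z,Z'),X)$
is an acyclic relative complex. We write $\tau(Z,Z')$ for its class in
$\Wh_{\mathcal C}(X)$, and $\tau(Z)$ for $\tau(Z,\emptyset)$. The class
$\tau(Z,Z')$ depends only on the homeomorphism type of the pair, and not on
its decomposition into cells. Since $\tau(\ast)=[Y]$, we must show that
$\tau(\ast)=0$.

Suppose that $(Z,Z')$ and $(Z',Z'')$ are relative complexes. The pair
$(P(Z,Z''),P(Z',Z''))$ is a pushout of
$(Y\times Z,X\times Z\cup Y\times Z')$, and so it is an acyclic relative
complex. The map $(y,z)\mapsto r(y)$ induces a retraction
$s\colon P(Z',Z'')\to X$, and $s_*P(Z,Z'')=P(Z,Z')$. Lemma \ref{Sum} gives
\begin{equation}\label{Triple}
\tau(Z,Z'')=\tau(Z',Z'')+\tau(Z,Z').
\end{equation}

If $Z$ is obtained from $Z'$ by attaching a single cell $C\times D^n$, then
the characteristic map induces a continuous bijection
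$P(C\times D^n,C\times S^{n-1})\to P(Z,Z')$ which is the identity on $X$.
These spaces are compacta, so
\begin{equation}\label{Excision}
\tau(Z,Z')=\tau(C\times D^n,C\times S^{n-1}).
\end{equation}
The case $n=0$, together with (\ref{Triple}), shows that
$\tau(Z\amalg Z')=\tau(Z)+\tau(Z')$.

Now let $Z$ be any member of $\mathcal C$. By Lemma \ref{Cyl}(1), applied
to $(Y\times Z,X\times Z)$, and by R1, the space
$P(Z\times I,Z\times\{0\})$ is an expansion of $X$. Its class is therefore
zero. We apply (\ref{Triple}) and (\ref{Excision}) to the triple
$Z\times\{0\}\subseteq Z\times\partial I\subseteq Z\times I$ and find that
\[ 0=\tau(Z)+\tau(Z\times I,Z\times\partial I). \]
In particular, $\tau(Z)$ is an invertible element of the monoid, so that we
may subtract it. The suspension $SZ$ is obtained from two points by
attaching the cell $Z\times I$. Hence
\[ \tau(SZ)=2\tau(\ast)-\tau(Z). \]
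Using this formula twice, we get $\tau(SSW)=\tau(W)$. Since
$W\cong\ast\amalg SSW$, it follows that
\[ \tau(W)=\tau(\ast)+\tau(SSW)=\tau(\ast)+\tau(W). \]
Subtracting $\tau(W)$ gives $\tau(\ast)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Torsion}]
Let $\mathcal C$ be either of the classes of Proposition \ref{Adm}. Let $M$
be the mapping cylinder of $f$, with $X$ embedded as its free end. Then
$(M,X)$ is a relative complex with the two cells $Y\times D^0$ and
$X\times D^1$, and it is acyclic because $f$ is a homotopy equivalence. By
Proposition \ref{Wh}, there is a space $Z$ in $\mathcal C$ which is an
expansion both of $M$ and of its subspace $X$. Since $M$ is an expansion of
$Y$, so is $Z$. Let $p\colon Z\to X$ and $q\colon Z\to Y$ be the
retractions given by R3. They are strong deformation retractions with
contractible point inverses. The map $q$ restricts on $M$ to the mapping
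cylinder retraction, so $q|_X=f$.
\end{proof}

\section{Proof of Lemma \ref{W}}

We must construct a compactum $W$, homeomorphic to $\ast\amalg SSW$, which
has a basis of contractible open sets. We find it inside the Hilbert cube
$Q$ of sequences $x=(x_1,x_2,\ldots)$ with $-1\leq x_i\leq1$. We give $Q$
the metric
\[ d(x,y)=\sup_i\,2^{-i}|x_i-y_i|, \]
for which it has diameter $1$.

Define a continuous map $\sigma\colon[-1,1]\times Q\to Q$ by
\[ \sigma(t,z)=\bigl(t,\ (1-|t|)z_1,\ (1-|t|)z_2,\ \ldots\bigr). \]
Its only identifications are that it collapses each of $\{-1\}\times Q$ and
$\{1\}\times Q$ to a point. For a nonempty closed set $Z\subseteq Q$, the
set $\sigma([-1,1]\times Z)$ is therefore homeomorphic to the suspension of
$Z$, and in this section we denote it by $SZ$. Comparing coordinates gives
the estimate
\begin{equation}\label{Est}
d\bigl(\sigma(s,y),\sigma(t,z)\bigr)\leq
\tfrac12|s-t|+\tfrac12(1-|t|)\,d(y,z).
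\end{equation}

The point $a=(1,1,0,0,\ldots)$ does not lie in $SQ$. For nonempty closed
$Z\subseteq Q$, let
\[ \Phi(Z)=\{a\}\cup SSZ. \]
This operation preserves inclusions, so the compact sets $\Phi^n(Q)$ form a
decreasing sequence. Let $W$ be their intersection, which contains $a$. A
continuous map of compacta commutes with decreasing intersections of closed
sets, and it follows that $\Phi(W)=W$. Since $SSW$ is closed and does not
contain $a$, we have $W\cong\ast\amalg SSW$.

It remains to find small contractible open sets. Say that a closed set
$Z\subseteq Q$ is \emph{$\varepsilon$-fine} if each of its points lies in a
contractible open subset of $Z$ of diameter less than $\varepsilon$.

\begin{lemma}\label{Fine}
Let $Z$ be a nonempty closed subset of $Q$. Then $SZ$ is $2$-fine. If $Z$
is $\varepsilon$-fine, then $SZ$ is $(\varepsilon/2)$-fine.
\end{lemma}

\begin{proof}
The complements of the two suspension points are contractible open sets
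which cover $SZ$, and they have diameter at most $1$. This proves the first
statement.

Suppose that $Z$ is $\varepsilon$-fine, and consider a point $\sigma(t,z)$
of $SZ$. If $|t|<1$, choose a contractible open set $V\subseteq Z$
containing $z$ with $\diam V<\varepsilon$. Choose also an open interval
$J\subseteq(-1,1)$ containing $t$, of length less than
$\varepsilon-\diam V$. Then $\sigma(J\times V)$ is open in $SZ$ and is
homeomorphic to the contractible space $J\times V$. By (\ref{Est}), its
diameter is less than $\varepsilon/2$.

If $t=1$, then for $0<\eta<1$ the set $\sigma((1-\eta,1]\times Z)$ is an
open neighborhood of the point. It is an open cone, hence contractible, and
by (\ref{Est}) its diameter is at most $\eta$. We take
$\eta<\varepsilon/2$. The case $t=-1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{W}]
We have seen that $W=\{a\}\cup SSW$, where $a$ is an isolated point. By the
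first statement of Lemma \ref{Fine}, the space $W$ is $2$-fine. By the
second statement, applied twice, if $W$ is $\varepsilon$-fine then it is
$(\varepsilon/4)$-fine. Hence $W$ is $\varepsilon$-fine for every
$\varepsilon>0$, and its contractible open subsets form a basis.
\end{proof}

\end{document}
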